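# Quasi-stable spiral waves raise the termination exponent of spiral defect chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** Spiral defect chaos (SDC) in cardiac tissue ends when its last spiral tip disappears, after a mean time that grows exponentially with the tissue area. Recent simulations at one domain size showed that quasi-stable spiral waves make SDC intermittent and prolong it by orders of magnitude. In this work, we add such spirals to the master equation for spiral tips and solve the resulting model. We obtain the mean termination time exactly, for general creation and annihilation rates and any distribution of spiral lifetimes. Quasi-stable spirals increase the exponent of the area law itself, even when intervals free of SDC take up a vanishing fraction of the time. For a square array of spiral sites, the increase is the free energy of the two-dimensional Ising model. With mass-action rates, intermittency in large domains is a rounded first-order transition, and we determine its threshold, its width, and the time scale of its alternations. We also show that termination times become exponentially distributed in large domains, even when spiral lifetimes have power-law tails.

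**Keywords:** Cardiac arrhythmias, Spiral defect chaos, Intermittency, Master equation

## I. Introduction

Spiral waves organize the activity of many excitable and oscillatory media. When they are unstable, they break up and collide in a state known as spiral defect chaos (SDC), which in the heart is associated with fibrillation [1]. A finite piece of tissue eventually loses all its spiral tips and returns to rest. The mean time this takes, $T_{term}$, is the model counterpart of the duration of an episode of atrial fibrillation.

The number of tips can be described as a birth-death process [2–6]. In this description $T_{term}\sim e^{s_0A}$ for large area $A$ [3,4]. Vidmar and Rappel expressed the exponent $s_0$ in terms of measured creation and annihilation rates [4], and Tyree, Murphy, and Rappel related it to the attraction between tips [5]. These theories contain a single kind of tip.

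Mulimani and Rappel recently found a regime of the Fenton-Karma (FK) model that falls outside this description [7]. As the recovery time $\tau_{-w}$ increases, long-lived, quasi-stable spirals appear. They either coexist with SDC or fill the domain for a while, producing non-SDC intervals. The tip distribution develops a second peak, termination times acquire a long tail, and $T_{term}$ rises by almost three orders of magnitude. The rise begins while non-SDC intervals are still rare. These findings are numerical and concern one domain size. They leave open what law governs $T_{term}$ and whether intermittency persists in larger domains.

In this study, we answer both questions for a master equation with two kinds of tips. The answers are derived analytically and include parameter values and domain sizes for which termination is too slow to simulate. The master equation is a coarse-grained model, as in Refs. [2–6], and we do not derive it from the FK equations.

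## II. Methods

### A. Stochastic model

**Free tips.** The tips that take part in SDC are well mixed. In a region of area $A$, their number $n$ changes by $k=\pm1,\pm2$ at rates $W_k(n,A)$, as in Ref. [4]. These rates need not obey detailed balance. The rates at $n=0$ describe the breakup of waves arriving from a spiral outside the region, and we write $c(A)=W_1(0,A)+W_2(0,A)$.

We assume that this chain is irreducible and has a stationary distribution with a finite mean event rate. We denote the stationary weights by $w$ and their sum by $Y$:

$$
\sum_k\left[W_k(n-k,A)\,w(n-k,A)-W_k(n,A)\,w(n,A)\right]=0,\qquad w(0,A)=1,\qquad Y(A)=\sum_{n\ge0}w(n,A). \tag{1}
$$

A region of zero area has no free tips and no events, so $w(n,0)=\delta_{n0}$ and $c(0)=0$.

**Quasi-stable spirals.** A quasi-stable spiral occupies one of finitely many sites $x$ and keeps a territory around that site clear of free tips. Let $\sigma$ be the set of occupied sites and $A_\sigma$ the area outside their territories. The free tips then evolve with rates $W_k(n,A_\sigma)$, and the total number of tips is $N=n+|\sigma|$.

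The allowed sets $\sigma$ may be any family closed under removal of a spiral, provided that each removal strictly increases $A_\sigma$. We write $\sigma\pm x$ for adding or removing $x$. All sums run over allowed sets.

A free tip is captured at $x$, $(n,\sigma)\to(n-1,\sigma+x)$, at the rate

$$
C_x(n,\sigma)=\kappa_x\,\frac{w(n-1,A_{\sigma+x})}{w(n,A_\sigma)},\qquad n\ge1. \tag{2}
$$

This is our main modeling assumption. Its average over $n$ is $\kappa_xY(A_{\sigma+x})/Y(A_\sigma)$, so clearing a territory carries the same exponential cost per unit area as terminating SDC.

Each captured spiral lives for an independent positive time, with survival function $G_x(t)$ and finite mean $\theta_x=\int_0^\infty G_x\,dt$. Its tip then becomes free again. We define

$$
\zeta_\sigma=\prod_{x\in\sigma}\kappa_x\theta_x,\qquad Z=\sum_\sigma\zeta_\sigma Y(A_\sigma). \tag{3}
$$

**Episodes.** From now on $A$ is the area of the domain and $c=c(A)$. An episode starts with a wave break, in the state $(k,\emptyset)$ with probability $W_k(0,A)/c$ for $k=1,2$. It ends in $(0,\emptyset)$. Its mean duration is $T_{term}$, and $T_0(A)$ is the mean duration without captures. A fraction of time always means a mean time per episode divided by $T_{term}$.

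### B. Rates and geometry

Some results use the mass-action rates

$$
W_2=\alpha q^2A,\qquad W_{-2}=\frac{\alpha n(n-1)}{A},\qquad W_1=\gamma q\sqrt A,\qquad W_{-1}=\frac{\gamma n}{\sqrt A}. \tag{4}
$$

Pair events scale with the area and single-tip events with the linear size, as found in Ref. [4]. We take both to balance at the same density $q$. The density exponents of pair creation and annihilation are 0 and 2, close to the values 0.23 and 1.88 measured in the FK model [5].

For these rates $w=(qA)^n/n!$ and $Y=e^{qA}$, and Eq. (2) becomes

$$
C_x=\kappa_x\,\frac{n}{qA_\sigma}\left(\frac{A_{\sigma+x}}{A_\sigma}\right)^{n-1}.
$$

This is proportional to the density of free tips at $x$ times the probability that all other free tips lie outside the new territory. For mass-action rates, Eq. (2) is therefore what uniform mixing implies.

To vary the domain size, we use a square of $K=L^2$ tiles of area $a$, with one site per tile and identical $\kappa$ and $G$. A territory consists of its own tile and a patch of area $b$ in each adjacent tile. The patches within a tile are disjoint, and $0\le4b<a$. All sets $\sigma$ are allowed, and

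$$
A_\sigma=a(K-|\sigma|)-b\,|\partial\sigma|, \tag{5}
$$

where $|\partial\sigma|$ counts adjacent pairs of one occupied and one vacant tile. We call $\phi=|\sigma|/K$ the coverage.

### C. Results used from statistical mechanics

For $r>0$ and $0<y\le1$, let

$$
\Xi(r)=\sum_\sigma r^{|\sigma|}y^{|\partial\sigma|},\qquad \mu_r(\sigma)=\frac{r^{|\sigma|}y^{|\partial\sigma|}}{\Xi(r)}. \tag{6}
$$

This is the Ising model with free boundaries, coupling $-\frac12\ln y$, and field $\frac12\ln r$. We use three known results.

**(I1)** The limit $\psi(r)=\lim_{L\to\infty}K^{-1}\ln\Xi(r)$ exists, is convex in $\ln r$, and is analytic for $r\ne1$. Its slope $d\psi/d\ln r$ is continuous if $y\ge\sqrt2-1$. Otherwise it jumps at $r=1$ from $(1-m)/2$ to $(1+m)/2$. The jump and the value at $r=1$ are [8]

$$
m=\left[1-\left(\frac{2y}{1-y^2}\right)^4\right]^{1/8},\qquad
\psi(1)=\int_0^{2\pi}\!\!\int_0^{2\pi}\frac{dk_1dk_2}{8\pi^2}\ln\left[(1+y^2)^2-2y(1-y^2)(\cos k_1+\cos k_2)\right]. \tag{7}
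$$

**(I2)** For $y<\sqrt2-1$, the distribution of $\phi$ under $\mu_1$ converges to two equal point masses at $(1\pm m)/2$. Moreover [9,10],

$$
\mu_1\big(|\sigma|=\lceil K/2\rceil\big)=e^{-\Lambda L+o(L)},\qquad \Lambda=\ln\frac{1-y}{y(1+y)}, \tag{8}
$$

where $\Lambda$ is the surface tension.

**(I3)** Let $\Gamma(r)$ be the smallest constant such that, for every function $g$,

$$
\mathrm{Var}_{\mu_r}\,g\le\Gamma(r)\sum_x\big\langle[g(\sigma)-g(\sigma-x)]^2\big\rangle_{\mu_r}. \tag{9}
$$

Here $\sigma-x=\sigma$ if $x$ is vacant. Up to bounded factors, $\Gamma(1)$ is the inverse spectral gap of Glauber dynamics. For $y<\sqrt2-1$ it equals $e^{\Lambda L+o(L)}$ [10].

## III. Results

### A. Exact mean termination time

For any rates, territories, and lifetime distributions of Sec. II A, the mean time per episode spent in the state $(n,\sigma)\ne(0,\emptyset)$ is

$$
t(n,\sigma)=\zeta_\sigma\,w(n,A_\sigma)/c. \tag{10}
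$$

Summing over states gives $T_{term}=(Z-1)/c$. Without captures this reads $Y=1+cT_0$, which is Kac's return-time formula [11]. Hence

$$
\boxed{\,T_{term}=T_0(A)+\frac1{c(A)}\sum_{\sigma\ne\emptyset}\Big(\prod_{x\in\sigma}\kappa_x\theta_x\Big)\big[1+c(A_\sigma)\,T_0(A_\sigma)\big]\,}. \tag{11}
$$

The termination time with intermittency is thus determined by the termination times of ordinary SDC in smaller domains. It increases with every $\theta_x$, and it depends on the lifetime distributions only through their means. The last property is known as insensitivity in queueing theory, from which we take the ansatz below [12].

To derive Eq. (10), we include the remaining lifetimes $\rho=(\rho_x)_{x\in\sigma}$ in the state. The density $P(n,\sigma,\rho)$ of the mean time spent in a state obeys the time-integrated master equation

$$
\begin{aligned}
-\sum_{x\in\sigma}\frac{\partial P}{\partial\rho_x}={}&J_0+\sum_k\left[W_k(n-k,A_\sigma)P(n-k,\sigma,\rho)-W_k(n,A_\sigma)P\right]\\
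&+\sum_{x\notin\sigma}\left[P(n-1,\sigma+x,\rho,\rho_x=0)-C_x(n,\sigma)P\right]\\
&+\sum_{x\in\sigma}C_x(n+1,\sigma-x)\,P(n+1,\sigma-x,\rho)\,[-G_x'(\rho_x)].
\end{aligned} \tag{12}
$$

Here $J_0$ is the initial distribution and $P=0$ in the terminated state. If a lifetime has no density, derivatives are understood as measures. We insert

$$
P=\frac{w(n,A_\sigma)}{c}\prod_{x\in\sigma}\kappa_xG_x(\rho_x). \tag{13}
$$

The source $J_0$ equals the gain that the terminated state would supply if it had weight $1/c$. The first line on the right therefore vanishes by Eq. (1). Each bracket in the second line vanishes by Eq. (2) and $G_x(0)=1$. By Eq. (2) again, the third line equals the left side.

It remains to check that this solution is the one generated by an episode. Let $J$ be the sum of all gain terms in Eq. (12), including $J_0$, evaluated with Eq. (13). Its total mass is finite, by our assumption on the event rate and by Eq. (2). Let $\Pi$ be the transition kernel from the state just after one event to the state just after the next, with termination counted as a loss of mass.

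Integrating Eq. (12) along the decrease of $\rho$ shows that $P$ is the time spent before the next event by trajectories launched from $J$. Therefore $J=J_0+J\Pi$. Iteration gives

$$
J=\sum_{j\ge0}J_0\Pi^j+J_\infty,\qquad J_\infty=J_\infty\Pi .
$$

The finite measure $J_\infty$ never loses mass. However, termination within finitely many events has positive probability from every state: all spirals can expire, and the free tips can then vanish before the next capture. Thus $J_\infty=0$, and $J$ counts exactly the states visited in one episode. Integrating Eq. (13) over $\rho$ gives Eq. (10).

Simulations usually start from developed SDC rather than from one wave break. This makes little difference. For mass-action rates, the mean termination time $T(n)$ from $(n,\emptyset)$ satisfies

$$
T(n)=T_{term}\,[1+O(1/A)],\qquad 1\le n\le2qA. \tag{14}
$$

The error bound does not depend on the territories, the $\kappa_x$, or the lifetimes. Appendix A proves this, together with an explicit bound for general rates.

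### B. Distribution of tips and non-SDC intervals

We call $\sigma$ a cover if $A_\sigma=0$. While the system is in a cover, there are no free tips and $N$ is constant. Stays in covers are therefore the non-SDC intervals of the model. Equation (10) gives the tip distribution and the fraction $F$ of time in these intervals:

$$
p(N)=\frac1{Z-1}\sum_\sigma\zeta_\sigma\,w(N-|\sigma|,A_\sigma),\qquad F=\frac1{Z-1}\sum_{\text{covers}}\zeta_\sigma. \tag{15}
$$

The mean time spent in SDC is $T_{SDC}=(1-F)T_{term}$. Note that $F$ is a ratio of mean times, whereas the intermittency parameter of Ref. [7] is a mean of ratios.

Equation (15) contains the three regimes of Ref. [7]. For short lifetimes, the term $\sigma=\emptyset$ dominates and gives the distribution of ordinary SDC. For longer lifetimes, covers add weight at the values $N=|\sigma|$. Finally, suppose that one territory is the whole domain and that its $\theta_x$ diverges while the others stay bounded. Then $p(1)\to1$, $F\to1$, and $T_{term}\to\infty$.

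The lengths of the non-SDC intervals follow by integrating the last line of Eq. (12) over all $\rho_x>t$. The mean number per episode of stays in the cover $\sigma$ that last longer than $t$ is

$$
-\frac1c\,\frac{d}{dt}\prod_{x\in\sigma}\Big[\kappa_x\int_t^\infty G_x(u)\,du\Big]. \tag{16}
$$

Their mean length is $(\sum_{x\in\sigma}1/\theta_x)^{-1}$. If $G_x\sim t^{-\beta}$ with $\beta>1$, Eq. (16) decays as $t^{-1-|\sigma|(\beta-1)}$, so the longest intervals are those with the fewest spirals.

### C. Quasi-stable spirals increase the termination exponent

We now take the tiled domain, still with general rates. We assume that ordinary SDC obeys the area law, $\ln T_0(A)=s_0A+o(A)$ with $s_0>0$, and that $\ln c(A)=o(A)$. Define

$$
\theta_c=e^{s_0a}/\kappa,\qquad r=\theta/\theta_c,\qquad y=e^{-s_0b}.
$$

Then, for every $\theta>0$,

$$
\boxed{\,s(\theta)\equiv\lim_{A\to\infty}\frac{\ln T_{term}}{A}=\lim_{A\to\infty}\frac{\ln T_{SDC}}{A}=s_0+\frac{\psi(\theta/\theta_c)}{a}>s_0\,}. \tag{17}
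$$

The exponent is strictly increasing in $\theta$, and Eq. (7) gives it in closed form at $\theta_c$.

To show this, note that each vacant tile contributes one of five positive values to $A_\sigma$. Only finitely many values of $A_\sigma$ therefore lie below any given bound. It follows that $\ln Y(A_\sigma)=s_0A_\sigma+o(A)$ uniformly in $\sigma$. With Eq. (5),

$$
\zeta_\sigma Y(A_\sigma)=e^{s_0A+o(A)}\,r^{|\sigma|}y^{|\partial\sigma|}. \tag{18}
$$

Summing over $\sigma$ gives the limit for $T_{term}$. Since $0\le|\partial\sigma|\le4\min(|\sigma|,K-|\sigma|)$,

$$
\max\{(1+ry^4)^K,\ (r+y^4)^K\}\le\Xi(r)\le(1+r)^K. \tag{19}
$$

Thus $\psi$ is positive and tends to zero as $r\to0$. Being convex in $\ln r$, it is strictly increasing. The only cover is the fully occupied set, so

$$
F=e^{o(A)}\,r^K/\Xi\le e^{o(A)}(1+y^4/r)^{-K}.
$$

This tends to zero and gives the limit for $T_{SDC}$.

Quasi-stable spirals therefore prolong an episode by a factor that is exponentially large in the area, although the fraction of time in non-SDC intervals is exponentially small. The prolongation comes from states in which they coexist with SDC. In such states, loss of all free tips does not end the episode, because the surviving spirals restart the chaos.

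The effect is already strong in small domains. For mass-action rates, Eq. (18) holds with $s_0=q$ and no error term. Then $\Xi=(1+cT_{term})/(1+cT_0)$ and $\hat F\equiv(1-1/Z)F=r^K/\Xi$. Up to relative corrections of order $e^{-qA}$, these two quantities are $T_{term}/T_0$ and $F$. Eliminating $r$ from $1+r^K\le\Xi\le(1+r)^K$ gives

$$
\frac1{1-\hat F}\le\frac{1+cT_{term}}{1+cT_0}\le\frac1{(1-\hat F^{1/K})^K}. \tag{20}
$$

The lower bound is what one would find if non-SDC intervals merely paused the chaos. The upper bound is attained at $b=0$. For example, with four tiles, $b=0$, and $r=5$, the prolongation factor is 1296 while $\hat F\approx0.48$. Pausing alone would give a factor below two. This provides a mechanism for the steep growth of $T_{SDC}$ itself reported in Ref. [7].

### D. Intermittency in large domains

The factor $y^{|\partial\sigma|}$ in Eq. (18) favors clusters of quasi-stable spirals, because neighbors share territory and leave more room for free tips. This is the depletion attraction known from equilibrium mixtures, where mappings to the Ising model are also known [13]. By (I1), the exponent $s(\theta)$ has a kink at $\theta_c$ if and only if

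$$
s_0b>\ln(1+\sqrt2). \tag{21}
$$

At the kink, $ds/d\ln\theta$ jumps by $m/a$.

At any fixed $\theta$ where there is no kink, a large domain spends almost all of its time near one coverage, $\bar\phi=d\psi/d\ln r$. Indeed, by Eqs. (10) and (18), the fraction of time with $\phi>\bar\phi+\epsilon$ is at most

$$
e^{o(A)}\,e^{-hK(\bar\phi+\epsilon)}\,\Xi(re^h)/\Xi(r)
$$

for every $h>0$. For small $h$ this decays exponentially in $K$. The same argument with $h<0$ applies to $\phi<\bar\phi-\epsilon$. Two macroscopically different states can therefore share the time only near $\theta_c$, and only if Eq. (21) holds.

To resolve this region, we use mass-action rates, assume Eq. (21), and set $\theta=\theta_ce^{\xi/K}$ with $\xi$ fixed. We call a state chaotic if $\phi\le\frac12-\frac m4$ and ordered if $\phi\ge\frac12+\frac m4$. The ordered state still contains pockets of SDC.

Up to an error of order $1/Z$, fractions of time are given by $\mu_r\propto e^{\xi\phi}\mu_1$. By (I2), the two states have limiting weights proportional to $e^{\xi(1\pm m)/2}$. The fraction of time in the ordered state thus obeys

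$$
F_{ord}\to\frac1{1+e^{-m\xi}}. \tag{22}
$$

It rises from 0.1 to 0.9 over a range $\Delta\ln\theta\simeq(4\ln3)\,a/(mA)$. The intermittent window therefore shrinks in inverse proportion to the area.

Next, let $n_{sw}$ be the mean number of passages from the chaotic to the ordered state per episode, and let $T_{cyc}=T_{term}/n_{sw}$ be the time per alternation. For the rest of the paper we take the lifetime distribution to be a mixture of exponentials,

$$
G(t)=\int e^{-t/\tau}\,\nu(d\tau),\qquad \int\tau^{1+\delta}\,\nu(d\tau)<\infty\ \text{ for some }\delta>0, \tag{23}
$$

and we vary $\theta$ by rescaling a fixed $\nu$. This class includes exponentials, stretched exponentials, and the power laws $(1+t/t_0)^{-\beta}$ with $\beta>1$. We find

$$
\lim_{L\to\infty}\frac{\ln T_{cyc}}{L}=\Lambda=qb+\ln\tanh\frac{qb}2. \tag{24}
$$

Alternations take a time exponential in the linear size, whereas termination takes a time exponential in the area.

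For the lower bound, note that every passage includes a capture that raises $|\sigma|$ to $k=\lceil K/2\rceil$. By Eqs. (2) and (10), the mean number of these captures is $(k/\theta)(Z/c)\,\mu_r(|\sigma|=k)$. Since $\mu_r/\mu_1$ is bounded, Eq. (8) gives $T_{cyc}\ge e^{\Lambda L-o(L)}$. This half of the argument does not need Eq. (23).

For the upper bound, we give each new spiral a label $\tau_x$ drawn from $\nu$ and release it at rate $1/\tau_x$. We also restart terminated episodes at rate $c$. By Eqs. (2) and (4), the resulting Markov process obeys detailed balance with

$$
\pi(n,\sigma,d\tau)=\frac{w(n,A_\sigma)}Z\prod_{x\in\sigma}\kappa\tau_x\,\nu(d\tau_x).
$$

Its mean event rate is finite. For a bounded function $f$ of the state, let $\mathcal E(f)$ be the Dirichlet form: half the sum over all transitions of the stationary flux times the squared change of $f$.

Let $B$ be the set of states with all labels at most $K^{2/\delta}$. Appendix B shows, for any $b$ and for $r$ in a compact subset of $(0,\infty)$, that $\pi(B)=1-O(1/K)$ and that for large $L$

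$$
\mathrm{Var}_\pi(f\mid B)\le K^{C}\,[1+\Gamma(r')]\,\mathcal E(f),\qquad \Gamma(r')\le Ky^{-2L-2}. \tag{25}
$$

Here $C$ is a constant and $r'=r[1-O(K^{-2})]$.

Now let $H$ be the probability of reaching an ordered state before a chaotic one. The long-run rate of passages, $n_{sw}/(T_{term}+1/c)$, is the flux out of the chaotic states weighted by $H$ at the destination. This equals $\mathcal E(H)$, since $H$ is harmonic between the two sets.

By Eq. (22), both sets keep positive limiting probability, so $\mathrm{Var}_\pi(H\mid B)$ is bounded away from zero. In the window, $\mu_{r'}/\mu_1$ is bounded above and below, so (I3) gives $\Gamma(r')=e^{\Lambda L+o(L)}$. Equation (25) then yields $\mathcal E(H)\ge e^{-\Lambda L-o(L)}$, which completes the derivation of Eq. (24).

### E. Distribution of termination times

An episode lasts at least as long as its first quasi-stable spiral. Its survival probability is therefore at least a constant times $G(t)$, and a long lifetime tail produces a long termination tail in every finite domain. For a power law with $\beta\le2$, the termination time even has infinite variance.

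Nevertheless, the exponential distribution returns in large domains. Take mass-action rates, lifetimes as in Eq. (23), any $b$, and $r$ in a compact subset of $(0,\infty)$. Starting from $(n,\emptyset)$ with $1\le n\le2qA$,

$$
\sup_{t\ge0}\left|\mathrm{Prob}(\text{no termination by time }t)-e^{-t/T_{term}}\right|=O(A^{-1/2}). \tag{26}
$$

This includes the intermittent window. Related exponential limits are known for independent individuals in an infinite-server queue [14] and for reversible chains with a spectral gap [15]. Here the spirals interact, and with power-law lifetimes there is no gap.

Let $f_t$ be the probability of surviving to time $t$, as a function of the initial state. Let $U(t)$ be its average over $J_0$ and $S(t)$ its average over $\pi$. Away from the terminated state, $\pi$ is $c/Z$ times the mean time spent per episode. Hence

$$
S(t)=\frac cZ\int_t^\infty U(u)\,du. \tag{27}
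$$

Detailed balance gives $\langle f_t^2\rangle_\pi=S(2t)$. Differentiating in $t$, we obtain a bound valid at all times:

$$
\mathcal E(f_t)=-S'(2t)=\frac cZ\,U(2t)\le\frac cZ.
$$

We use this bound twice. First, apply the Cauchy-Schwarz inequality along the paths of Appendix A, whose stationary fluxes are now divided by $Z$. For $j=1,2$ and $1\le n\le2qA$, it gives

$$
|f_t(n,\emptyset)-f_t(j,\emptyset)|^2\le ZR_n\,\mathcal E(f_t)\le cR_n=O(1/A).
$$

Thus $f_t(n,\emptyset)=U(t)+O(A^{-1/2})$.

Second, take $n_*=\lfloor qA\rfloor$. The state $(n_*,\emptyset)$ lies in $B$ and has probability $w(n_*,A)/Z$, where $w(n_*,A)=e^{qA-O(\ln A)}$. Keeping only its contribution to the variance in Eq. (25),

$$
\big|f_t(n_*,\emptyset)-\langle f_t\mid B\rangle\big|^2\le\frac{K^C[1+\Gamma(r')]\,c}{w(n_*,A)}\le e^{-qA+O(L)}.
$$

Since $\langle f_t\mid B\rangle=S(t)+O(1/K)$, the two estimates give $U(t)=S(t)+O(A^{-1/2})$ uniformly in $t$.

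Equation (27) now reads $S'=-(c/Z)[S+O(A^{-1/2})]$ with $S(0)=1-1/Z$. Its solution is $S(t)=e^{-ct/Z}+O(A^{-1/2})$. Because $T_{term}=(Z-1)/c$ and $Z\ge e^{qA}$, Eq. (26) follows.

## IV. Concluding Remarks

In this paper, we solve a master equation for SDC in which tips can become quasi-stable. The prolongation observed in Ref. [7] is described in this model by an exact formula, Eq. (11). The area law of Refs. [3–5] is replaced by Eq. (17), whose exponent is strictly larger and reduces to the known one as $\theta\to0$. The increase comes from the coexistence of quasi-stable spirals with SDC, and it persists in large domains even where global intermittency is absent.

A first-order character has been inferred from simulations for the transition between defect turbulence and frozen spirals in the complex Ginzburg-Landau equation [16]. In the present model such a transition can be derived, together with its threshold, its finite-size rounding, and its effect on termination.

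The model has limitations. Free tips are well mixed, territories have fixed shapes, lifetimes do not depend on the surroundings, and chirality is not tracked. The capture rate of Eq. (2) is an assumption, and the constants in Eqs. (7), (21), and (24) are specific to the square array. Identifying an increase of $\tau_{-w}$ with an increase of $\theta$ is supported by the lifetime distributions of Ref. [7], but $\tau_{-w}$ may also change the free-tip rates. Our comparison with the FK model is therefore qualitative.

Simulations at several domain sizes could test the model in three ways. The ratio $T_{SDC}/T_0$, with $T_0$ computed from the measured free-tip rates, should grow exponentially with the area. If intermittency persists, its parameter range should shrink as $1/A$. Finally, the time per alternation should grow exponentially with the linear size only. If these predictions hold, then shortening the lifetime of localized rotors could greatly shorten fibrillation, even when recordings rarely show globally organized activity.

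## Appendix A: Dependence on the initial condition

Write $w_j=w(j,A)$. Give the link between $i,j\ge1$ the conductance $\frac12[w_iW_{j-i}(i,A)+w_jW_{i-j}(j,A)]$. The resistance of a path is the sum of its inverse conductances. Let $R_n$ be such that both 1 and 2 can be joined to $n$ by paths of resistance at most $R_n$ that avoid 0. We show that, for general rates,

$$
|T(n)/T_{term}-1|\le2cR_n. \tag{A1}
$$

The argument uses the symmetric part of the fluxes, as in the potential theory of nonreversible chains [17].

Restart terminated episodes at rate $c$ and delete all times at which $\sigma\ne\emptyset$. What remains is a recurrent Markov chain on the number of free tips, with stationary weights $w_j$ by Eq. (10). Its fluxes $\Phi_{ij}$ have a finite sum and balance at every state. They are the free-tip fluxes plus nonnegative contributions from the deleted excursions, which neither start nor end at 0.

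Let $w_jv_j$ be the mean time at $(j,\emptyset)$ before termination, starting from $(n,\emptyset)$, and set $v_0=0$. Let $d_j$ be the mean elapsed time per unit time at $(j,\emptyset)$, including the excursions launched there. Then

$$
T(n)=\sum_{j\ge1}w_jd_jv_j,\qquad T_{term}=\sum_{j\ge1}w_jd_j/c.
$$

It suffices to show that $|v_j-1/c|\le2R_n$ for all $j\ge1$.

By time reversal, $v_j/v_n$ is the probability that the reversed chain, started at $j$, reaches $n$ before 0. That chain enters 0 only from 1 or 2. Hence $v_-\le v_j\le v_n$ for all $j\ge1$, where $v_-=\min(v_1,v_2)$.

Termination is certain, so $\sum_j\Phi_{j0}v_j=1$. Since $\sum_j\Phi_{j0}=c$, the number $1/c$ also lies between $v_-$ and $v_n$. It remains to bound $\Delta=v_n-v_-$.

The time-integrated master equation is $\sum_i\Phi_{ij}(v_j-v_i)=\delta_{jn}$ for $j\ge1$. Multiplying by $v_j$, summing, and using flux balance gives

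$$
v_n=\tfrac12\sum_{i,j}\Phi_{ij}(v_j-v_i)^2\ge cv_-^2+\Delta^2/R_n.
$$

The first term on the right comes from the links to 0, and the second from the Cauchy-Schwarz inequality along a path. Therefore

$$
\Delta^2/R_n\le\Delta+cv_-(1/c-v_-)\le2\Delta,
$$

which proves Eq. (A1).

For mass-action rates, we use paths made of pair steps, with one step between 3 and 4 if the parity must change. With $\ell=qA$ large and $n\le2\ell$, we may take

$$
R_n=\frac1{\alpha q^2A}\sum_{1\le k\le2\ell}\frac{k!}{\ell^k}+\frac{6}{\gamma q\sqrt A\,\ell^3}.
$$

The sequence $k!/\ell^k$ is log-convex and is exponentially small at $k=\lfloor2\ell\rfloor$. Its terms with $2\le k\le2\ell$ are thus at most $2/\ell^2$, and the sum is at most $5/\ell$. Since $c=O(A)$, we have $cR_n=O(1/A)$, which gives Eq. (14).

## Appendix B: Variance bound

Set $M=K^{2/\delta}$. Under $\pi$, the labels are independent given $\sigma$, with distribution $\tau\nu(d\tau)/\theta$. By Eq. (23), each exceeds $M$ with probability $O(K^{-2})$. Hence $\pi(B)=1-O(1/K)$. Conditioned on $B$, the labels remain independent given $\sigma$, and $\sigma$ has distribution $\mu_{r'}$ with $r'=r[1-O(K^{-2})]$.

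Write $\eta=(\sigma,\tau)$ and $g(\eta)=\langle f\mid\eta\rangle$. Given $\eta$, the number $n$ has a Poisson distribution $Q$ with mean $\ell=qA_\sigma$. The Poisson variance inequality [18] states that $\mathrm{Var}_Qf\le\ell\langle[f(n+1)-f(n)]^2\rangle_Q$. Comparing with the single-tip terms of $\mathcal E$ gives

$$
\big\langle\mathrm{Var}(f\mid\eta)\big\rangle_\pi\le\frac{\sqrt A}{\gamma}\,\mathcal E(f). \tag{B1}
$$

Next, take $x\in\sigma$ and let $Q'$ be the Poisson distribution with mean $\ell'=qA_{\sigma-x}$. Adding and subtracting $f(n+1,\eta-x)$ and applying the Cauchy-Schwarz inequality gives

$$
[g(\eta)-g(\eta-x)]^2\le2\big\langle[f(n,\eta)-f(n+1,\eta-x)]^2\big\rangle_Q+2\chi\,\mathrm{Var}(f\mid\eta-x),
$$

where

$$
\chi=\sum_n\frac{Q(n)^2}{Q'(n+1)}\le e^{\ell'-\ell}\,\frac{\ell+1}{\ell'}.
$$

By Eq. (5), $q(a-4b)\le\ell'-\ell\le q(a+4b)$, so $\chi$ is bounded independently of $L$.

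The first term on the right corresponds to a release, whose rate is at least $1/M$ on $B$. For the second term, adding a spiral multiplies the weight of $\eta-x$ by at most $ry^{-4}$ after integration over its label, so Eq. (B1) applies. Together these give

$$
D\equiv\sum_x\big\langle\mathbf 1_B\,[g(\eta)-g(\eta-x)]^2\big\rangle_\pi\le\big[2M+O(K^{3/2})\big]\,\mathcal E(f). \tag{B2}
$$

We now condition on $B$ and split the variance of $f$ into three parts.

1. The part due to $n$ is bounded by the right side of Eq. (B1) divided by $\pi(B)$.
2. The part due to the labels at fixed $\sigma$ is at most $D/\pi(B)$. This follows from the Efron-Stein inequality [18], which bounds the variance by the sum of the mean single-variable variances, because $g(\eta-x)$ does not depend on $\tau_x$.
3. The part due to $\sigma$ is at most $\Gamma(r')D/\pi(B)$. This follows from Eq. (9), applied to the label average of $g$, and Jensen's inequality.

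Adding the three parts gives the first inequality of Eq. (25).

The second inequality is the standard canonical-path bound [19]. Number the tiles row by row, and turn one independent sample $\sigma$ into another, $\sigma'$, one tile at a time. The squared total change of a function is at most $K$ times the sum of its squared increments. Exchanging the first $k$ entries of $\sigma$ and $\sigma'$ is a bijection on pairs. It changes their joint weight by a factor of at most $y^{-2(L+1)}$, since at most $L+1$ bonds join the first $k$ tiles to the rest. Averaging over pairs gives Eq. (9) with $\Gamma\le Ky^{-2L-2}$ for every $r$.
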